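\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\dist{{\rm dist}}

\title{On the structure of closed derivations of commutative $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every closed $*$-derivation of $C(K)$, for any compact Hausdorff space $K$, is differentiation with respect to signed measures on a family of arcs in $K$. In particular $K$ contains an arc as soon as $C(K)$ has a nonzero closed $*$-derivation, which answers a question of Sakai. We determine the compact metrizable spaces that carry such a derivation, and we characterize generators of flows by the signs of the measures.
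\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An everywhere defined derivation of $C(K)$ is zero. Closed, densely defined $*$-derivations exist on some compact spaces and not on others, and they play the role of vector fields on a space with no smooth structure. Two problems about them go back to Sakai's work of the 1970s (see \cite{Sa1,Sa2}).
\begin{enumerate}
\item Which compact spaces $K$ carry a nonzero closed $*$-derivation? Must such a space contain an \emph{arc}, that is, a homeomorphic copy of $[0,1]$?
\item Describe the closed $*$-derivations of $C(K)$, for instance when $K=[0,1]^n$ and $n\geq2$.
\end{enumerate}

For the first problem, Batty \cite{Ba1} proved that there is no such derivation if $K$ has a dense open totally disconnected subset. This says nothing about connected spaces without arcs, such as the pseudo-arc. A derivation is \emph{well-behaved} if $\delta h(x)=0$ whenever the real function $h$ is maximal at $x$. Such derivations can be integrated by Peano's method, and they are studied in \cite{Ba2}. But a closed derivation need not be well-behaved even on a dense open set \cite{Ba1,Ku1}, and Goodman \cite{Go2} found a compact plane set which carries nonzero closed derivations, none of them of this kind.

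For the second problem, Kurose \cite{Ku2} treated the interval. His basic result is that a closed derivation of $C[0,1]$ with full range, whose kernel is the constants, is differentiation with respect to a non-atomic signed measure. Jean \cite{Je} extended this to the square, assuming that the range is full and that the kernel consists of the functions of the second variable. See also \cite{Go1,Ni}.

We solve both problems, the first one in its ``if and only if'' form for metrizable spaces. There are three things to do:
\begin{enumerate}
\item[a)] Reduce to finitely many functions, although the domain need not be finitely generated and $K$ need not be metrizable.
\item[b)] Produce paths from closedness alone, with no positivity available.
\item[c)] Replace the paths, which may have loops, by arcs.
\end{enumerate}
Step a) is a compactness argument, given in \S\ref{compact}. For b) we take a pair of measures annihilating the graph and send it to $\R^n$, using finitely many elements of the domain as coordinates. After smoothing, and after adding one angular variable, it becomes a smooth vector field with an invariant probability measure (\S\ref{smooth}). In \S\ref{paths} we lift its trajectories approximately to $K$. Step c) is done in \S\ref{loops} by erasing loops.

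Step b) is a form of Smirnov's decomposition of vector measures into curves \cite{Sm}; see \cite{PS} for metric spaces and \cite{RW} for a recent account. The smoothing is the one used for the superposition principle in \cite[\S8.2]{AGS}. The closest earlier use of this circle of ideas is for the gradient on a compact subset of $\R^n$. There Havin and Smirnov \cite{HS}, and Frerick, Loosveldt and Wengenroth \cite{FLW}, combined Smirnov's theorem with the Hahn--Banach theorem to prove approximation theorems. Curves along which time may run in both directions were used by Ambrosio and Bernard \cite{AB}, and closability in $L^p$ is related to normal currents in \cite{ABM}. Our proof does not use these results.

The main result is the following (Theorem \ref{structure}). Here $[x,y]$ denotes the subarc from $x$ to $y$.

\begin{thm}\label{thmA}
Let $K$ be a compact Hausdorff space and $\delta$ a closed, densely defined $*$-derivation of $C(K)$. There are a closed set $Z\subset K$ and a family of oriented arcs $A\subset K$, each with a finite non-atomic signed measure $\lambda_A$, with the following property. For $f,g\in C(K)$, the function $f$ is in the domain of $\delta$ and $\delta f=g$ if and only if $g|_Z=0$ and
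\[
f(y)-f(x)=\int_{[x,y]}g\,d\lambda_A\qquad\text{for all $A$ and all $x\leq y$ in $A$.}
\]
The union of the arcs is dense in $K\setminus Z$.
\end{thm}

It leads to the answer to the first problem (Corollary \ref{arc} and Theorem \ref{spaces}).

\begin{thm}\label{thmB}
If $C(K)$ has a nonzero closed $*$-derivation, then $K$ contains an arc. When $K$ is metrizable, such a derivation exists if and only if there is a nonempty open set $U\subset K$ such that every nonempty open subset of $U$ contains an arc.
\end{thm}

For metrizable $K$ we also show that an arc is needed for closable derivations with values in an arbitrary symmetric Banach module (Theorem \ref{module}). In \S\ref{flows} we show that a well-behaved closed derivation generates a flow exactly when its arcs avoid $Z$ and each of their measures has a constant sign. The line and the interval were treated in \cite{Ba2,dL}. The last section contains some remarks, including two cases that we leave open.

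\section{Preliminaries}\label{prelim}

Throughout, $K$ is a compact Hausdorff space and $\|\cdot\|$ is the supremum norm. A $*$-derivation is determined by its restriction to real functions, so from now on $C(K)$ consists of real functions. It costs nothing to treat $k$ derivations at once.

\begin{defn}
A \emph{derivation} is a linear map $\delta:\cD\to C(K,\R^k)$, defined on a dense subalgebra $\cD\subset C(K)$, such that $\delta(hh')=h\,\delta h'+h'\,\delta h$. It is \emph{scalar} if $k=1$. We write $\cG$ for the closure of its graph in $C(K)\times C(K,\R^k)$. The derivation is \emph{closable} if $\cG$ is a graph.
\end{defn}

We may and do assume that $1\in\cD$. Indeed, take $h\in\cD$ with $\|1-h\|<1$. Then $h_n=1-(1-h)^n\in\cD$ tends to $1$, and $\delta h_n=n(1-h)^{n-1}\delta h$ tends to $0$. So setting $\delta1=0$ does not change $\cG$. For a polynomial $P$ and $H=(h_1,\dots,h_n)\in\cD^n$ we have the chain rule
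\begin{equation}\label{chain}
\delta\big(P(H)\big)=\sum_j\partial_jP(H)\,\delta h_j .
\end{equation}
We put
\[
V_x=\{\delta h(x):h\in\cD\}\subset\R^k,\qquad Z=\{x\in K:V_x=0\}.
\]
Each $V_x$ is a linear subspace, and $Z$ is closed.

\begin{defn}
A \emph{weighted arc} is an oriented arc $A\subset K$ together with a finite non-atomic $\R^k$-valued Borel measure $\lambda$ on $A$. A pair $(f,g)\in C(K)\times C(K,\R^k)$ is \emph{exact} on it if
\[
f(y)-f(x)=\int_{[x,y]}g\cdot d\lambda\qquad\text{for all $x\leq y$ in $A$.}
\]
It is an \emph{integral arc} of $\delta$ if $(h,\delta h)$ is exact on it for every $h\in\cD$.
\end{defn}

The measure of an integral arc has full support in $A$, because $\cD$ separates points. A subarc of an integral arc is an integral arc. Reversing the orientation and the sign of $\lambda$ gives an integral arc again.

We shall need a parametrized version, and we allow it to be discontinuous.

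\begin{defn}
A \emph{trial path} is a pair $(\gamma,\theta)$, where $\gamma:[0,1]\to K$ is a map such that $u\circ\gamma$ is Borel for all $u\in C(K)$, and $\theta\in L^\infty([0,1],\R^k)$ satisfies $|\theta|\leq1$. The \emph{defect} of $(f,g)$ along it is the function
\[
e_{f,g}(t)=f(\gamma(t))-f(\gamma(0))-\int_0^tg(\gamma(r))\cdot\theta(r)\,dr .
\]
We write $e_h=e_{h,\delta h}$ for $h\in\cD$. An \emph{integral path} is a trial path with $\gamma$ continuous and $e_h=0$ for all $h\in\cD$.
\end{defn}

\section{Compactness Lemma}\label{compact}

\begin{lem}\label{limit}
Let $(\gamma_i,\theta_i)$ be a net of trial paths along which $\|e_h\|\to0$ for every $h\in\cD$. Then there are a subnet and an integral path $(\gamma,\theta)$ such that $\theta_i\to\theta$ weak$^*$ and $u\circ\gamma_i\to u\circ\gamma$ uniformly for every $u\in C(K)$. The defects of any pair $(f,g)$ converge uniformly along this subnet.
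\end{lem}

\begin{proof}
By the theorems of Tychonoff and Alaoglu, we may assume that $\gamma_i\to\gamma$ pointwise and $\theta_i\to\theta$ weak$^*$. For $h\in\cD$,
\[
|h(\gamma_i(t))-h(\gamma_i(t'))|\leq\|\delta h\|\,|t-t'|+2\|e_h\| .
\]
Hence $h\circ\gamma$ is Lipschitz and $h\circ\gamma_i\to h\circ\gamma$ uniformly. By density, $u\circ\gamma$ is continuous and $u\circ\gamma_i\to u\circ\gamma$ uniformly for all $u\in C(K)$. So $\gamma$ is continuous. The functions $t\mapsto\int_0^tg(\gamma_i)\cdot\theta_i$ are uniformly Lipschitz and converge pointwise to $\int_0^tg(\gamma)\cdot\theta$, hence uniformly. Thus all defects converge uniformly, and $(\gamma,\theta)$ is an integral path.
\end{proof}

\begin{cor}\label{finite}
Suppose that $e_{f,g}=0$ along every integral path, and let $\epsilon>0$. There is a finite set $F\subset\cD$ such that, along every trial path,
\[
\|e_{f,g}\|\leq\epsilon+\sum_{h\in F}\|e_h\| .
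\]
\end{cor}

\begin{proof}
We first find a finite set $F_0$ such that $\max_{h\in F_0}\|e_h\|\leq1$ implies $\|e_{f,g}\|\leq\epsilon$. If there were none, we could choose a violating trial path for each finite subset of $\cD$. This gives a net along which $\|e_h\|\to0$ for each $h$, since the finite subsets eventually contain any given multiple of $h$. Lemma \ref{limit} would produce an integral path with $\|e_{f,g}\|\geq\epsilon$, which is absurd.

Now take $F=MF_0$ with $M=1+2\|f\|+\|g\|$. If some $h\in F_0$ has $\|e_h\|>1$, the right-hand side exceeds $M$, and $\|e_{f,g}\|\leq M$ always.
\end{proof}

\section{Smoothing in local coordinates}\label{smooth}

In this section we are given a Radon probability measure $\rho$ on $K$, a continuous map $H=(h_1,\dots,h_n):K\to\R^n$, and bounded Borel functions $b,c_1,\dots,c_n$ on $K$ with $|b|\leq1$. We assume that
\begin{equation}\label{weak}
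\int P(H)\,b\,d\rho=\sum_j\int\partial_jP(H)\,c_j\,d\rho
\end{equation}
for all polynomials $P$. By approximation in $C^1$ on a cube containing $H(K)$, this holds for all $P\in C^1(\R^n)$.

Let $X$ be a random point of $K$ with law $\rho$, and let $N$ be an independent standard Gaussian vector in $\R^n$. For $\sigma>0$ put $Y=H(X)+\sigma N$. If $G_\sigma$ denotes the density of $\sigma N$, then $Y$ has the smooth positive density
\[
p(y)=\int G_\sigma(y-H(x))\,d\rho(x).
\]
For a bounded Borel function $u$ on $K$, the conditional expectation of $u(X)$ given $Y=y$ is the smooth function
\[
\langle u\rangle(y)=\frac1{p(y)}\int u(x)\,G_\sigma(y-H(x))\,d\rho(x),
\]
and $|\langle u\rangle|\leq\|u\|$. Let $\T=\R/2\pi{\mathbb Z}$. On $\R^n\times\T$ we consider the differential equation
\begin{equation}\label{ode}
\dot y^j=\cos s\;\langle c_j\rangle(y),\qquad \dot s=\sin s\;\langle b\rangle(y).
\end{equation}
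Its right-hand side is smooth and bounded, so solutions exist for all time. Let $(y_t,s_t)$, $0\leq t\leq1$, be the solution with random initial value $(Y,S)$, where $S$ is uniform on $\T$ and independent of $(X,N)$.

\begin{lem}\label{smoothing}
\begin{enumerate}
\item For every $t$, the pair $(y_t,s_t)$ has the same law as $(Y,S)$.
\item The random variable $d_\sigma=\sup_t\dist(y_t,H(K))$ satisfies $\E\,d_\sigma\to0$ as $\sigma\to0$.
\item For a bounded Borel function $u$, put $I_u(t)=\int_0^t\cos s_r\,\langle u\rangle(y_r)\,dr$. Then
\[
\Big|\int u\,d\rho\Big|\leq4\,\E\|I_u\| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Applying \eqref{weak} to $P(z)=G_\sigma(y-z)$ gives
\[
p\langle b\rangle=-\sum_j\partial_j\big(p\langle c_j\rangle\big).
\]
The divergence of $p$ times the vector field \eqref{ode} is therefore
\[
\cos s\,\sum_j\partial_j\big(p\langle c_j\rangle\big)+\cos s\;p\langle b\rangle=0 .
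\]
By Liouville's theorem the flow preserves $p(y)\,dy\,ds$.

(2) The path $y_t$ is Lipschitz with a constant $L$ that does not depend on $\sigma$. By (1), $\E\,\dist(y_t,H(K))\leq\sigma\,\E|N|$ for each $t$. Using the times $0,1/M,\dots,1$ we get
\[
\E\,d_\sigma\leq L/M+(M+1)\,\sigma\,\E|N|
\]
for every integer $M\geq1$. Let $\sigma\to0$ and then $M\to\infty$.

(3) By (1),
\[
\E\int_0^1\cos s_t\;I_u'(t)\,dt=\E(\cos^2S)\;\E\langle u\rangle(Y)=\frac12\int u\,d\rho .
\]
Since $I_u(0)=0$ and $|\dot s|\leq1$, integration by parts bounds the inner integral by $2\|I_u\|$ in absolute value.
\end{proof}

\section{The closure of the graph}\label{paths}

\begin{prop}\label{onpaths}
If $e_{f,g}=0$ along every integral path, then $(f,g)\in\cG$.
\end{prop}

\begin{proof}
Let $\nu$ be a real Radon measure and $\mu$ an $\R^k$-valued Radon measure on $K$, not both zero, such that
\begin{equation}\label{annih}
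\int h\,d\nu=\int\delta h\cdot d\mu\qquad\forall\,h\in\cD .
\end{equation}
By the Hahn--Banach theorem it is enough to show that $\int f\,d\nu=\int g\cdot d\mu$. Normalize the pair so that $\rho=|\mu|+|\nu|$ is a probability measure. Write $\mu=a\rho$ and $\nu=b\rho$, with $|a|\leq1$ and $|b|\leq1$.

\smallskip\noindent
\emph{Choice of coordinates.} Fix $\epsilon>0$ and choose $h_1\in\cD$ with $\|h_1-f\|\leq\epsilon$. Let $h_2,\dots,h_m$ be the elements of the set $F$ of Corollary \ref{finite}. Put
\[
w_1=g,\qquad w_j=\delta h_j\quad(2\leq j\leq m).
\]
Next fix $\eta>0$. Choose further elements $h_{m+1},\dots,h_n\in\cD$ so that each of the $k$ components of each $w_j$ is uniformly within $\eta$ of one of them. With $H=(h_1,\dots,h_n)$ we then have
\begin{equation}\label{modulus}
|w_j(x)-w_j(x')|\leq k\big(2\eta+|H(x)-H(x')|\big)\qquad\forall\,x,x'\in K .
\end{equation}
By \eqref{chain} and \eqref{annih}, the hypothesis \eqref{weak} holds with $c_j=a\cdot\delta h_j$. We use the notation of \S\ref{smooth}.

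\smallskip\noindent
\emph{Lifting the trajectories.} Take a finite subset of $K$ whose image is $\sigma$-dense in $H(K)$, and choose nearest points in that image. This gives a finitely valued Borel map $\xi:\R^n\to K$ with
\begin{equation}\label{lift}
|H(\xi(y))-y|\leq\dist(y,H(K))+\sigma .
\end{equation}
Define a random trial path by
\[
\gamma(t)=\xi(y_t),\qquad\theta(t)=\cos s_t\;\langle a\rangle(y_t).
\]
For $1\leq j\leq m$ put $u_j=a\cdot(\delta h_j-w_j)$. By \eqref{ode},
\[
I_{u_j}(t)=y^j_t-y^j_0-\int_0^t\cos s_r\,\langle a\cdot w_j\rangle(y_r)\,dr .
\]
Compare this with the definition of $e_{h_j,w_j}$. Using \eqref{lift} and $|a|\leq1$, we get
\begin{equation}\label{compare}
\|e_{h_j,w_j}-I_{u_j}\|\leq R_j:=2(d_\sigma+\sigma)+\int_0^1\Delta_j(y_t)\,dt,
\end{equation}
where $\Delta_j(y)$ is the conditional expectation of $|w_j(X)-w_j(\xi(y))|$ given $Y=y$.

Since $\dist(Y,H(K))\leq|Y-H(X)|=\sigma|N|$, inequality \eqref{lift} gives
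\[
|H(\xi(Y))-H(X)|\leq\sigma(1+2|N|).
\]
So by Lemma \ref{smoothing}(1) and \eqref{modulus},
\[
\E\,\Delta_j(y_t)=\E\,|w_j(X)-w_j(\xi(Y))|\leq k\big(2\eta+\sigma(1+2\,\E|N|)\big).
\]
Together with Lemma \ref{smoothing}(2), this shows that
\begin{equation}\label{small}
\limsup_{\sigma\to0}\E\,R_j\leq2k\eta .
\end{equation}

\smallskip\noindent
\emph{Conclusion.} For $2\leq j\leq m$ we have $u_j=0$, so $\|e_{h_j}\|\leq R_j$ by \eqref{compare}. Corollary \ref{finite} now gives, along each of the random paths,
\[
\|I_{u_1}\|\leq\|e_{h_1,g}\|+R_1\leq2\epsilon+\|e_{f,g}\|+R_1\leq3\epsilon+\sum_{j=1}^mR_j .
\]
By \eqref{annih} we have $\int u_1\,d\rho=\int h_1\,d\nu-\int g\cdot d\mu$. Lemma \ref{smoothing}(3) and \eqref{small} therefore yield
\[
\Big|\int h_1\,d\nu-\int g\cdot d\mu\Big|\leq12\epsilon+8km\eta .
\]
The integer $m$ and the function $h_1$ were chosen before $\eta$, so we may let $\eta\to0$. Thus $|\int f\,d\nu-\int g\cdot d\mu|\leq13\epsilon$, and $\epsilon$ was arbitrary.
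\end{proof}

\section{Erasing loops}\label{loops}

A \emph{gap} of a closed set $\Lambda\subset\R$ is a bounded component of its complement. The first part of the next lemma is the classical proof that a nonconstant path in a Hausdorff space contains an arc.

\begin{lem}\label{erase}
Let $\gamma:[r,t]\to K$ be continuous, with $\gamma(r)\neq\gamma(t)$. There is a closed set $\Lambda\subset[r,t]$, containing $r$ and $t$, such that:
\begin{enumerate}
\item $\gamma$ takes the same value at the two ends of each gap of $\Lambda$, and $A=\gamma(\Lambda)$ is an arc from $\gamma(r)$ to $\gamma(t)$.
\item If $\gamma$ is the restriction of an integral path $(\gamma,\theta)$, then $A$ is an integral arc for the measure $\lambda=\gamma_*(1_\Lambda\,\theta\,dt)$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a closed set $\Lambda\subset[r,t]$ admissible if it contains $r$ and $t$, and $\gamma$ takes the same value at the ends of each of its gaps. Consider a chain of admissible sets. By compactness, a gap of its intersection is an increasing union of gaps of members of the chain. So the intersection is admissible, by continuity of $\gamma$. By Zorn's lemma there is a minimal admissible set $\Lambda$.

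Suppose $v<v'$ lie in $\Lambda$ and $\gamma(v)=\gamma(v')$. Then $\Lambda\setminus(v,v')$ is admissible, so $(v,v')$ is a gap of $\Lambda$. In particular $\gamma|_\Lambda$ is at most two-to-one.

Extend $\gamma|_\Lambda$ to a map $\tilde\gamma$ on $[r,t]$ that is constant on the closure of each gap. This map is continuous and nonconstant, and its fibres are points or closed intervals. Hence its image $A$ is an arc, and $\tilde\gamma$ is a monotone parametrization of it. This proves (1).

The measure $\lambda$ has no atoms, since $\gamma|_\Lambda$ has finite fibres. Let $h\in\cD$. The integral of $\delta h(\gamma)\cdot\theta$ over a gap is the increment of $h\circ\gamma$ across it, which is zero. Therefore, for $v\leq v'$ in $\Lambda$,
\[
h(\gamma(v'))-h(\gamma(v))=\int_{\Lambda\cap[v,v']}\delta h(\gamma)\cdot\theta=\int_{[\gamma(v),\gamma(v')]}\delta h\cdot d\lambda .\qedhere
\]
\end{proof}

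The erased loops could carry a nonzero integral of $g$. A pointwise condition on $g$ rules this out.

\begin{thm}\label{closure}
Let $\delta:\cD\to C(K,\R^k)$ be any derivation. A pair $(f,g)$ belongs to $\cG$ if and only if
\begin{enumerate}
\item $g(x)\in V_x$ for every $x\in K$, and
\item $(f,g)$ is exact on every integral arc.
\end{enumerate}
\end{thm}

\begin{proof}
Both conditions hold on the graph of $\delta$ and pass to uniform limits. Conversely, assume them. Let $(\gamma,\theta)$ be an integral path, and let $e=e_{f,g}$ be the defect along it. By Proposition \ref{onpaths} it suffices to show that $e'(t_0)=0$ for every $t_0\in[0,1]$.

By (1) there is $h\in\cD$ with $\delta h(\gamma(t_0))=g(\gamma(t_0))$. Let $[r,t]\subset[0,1]$ be an interval with $t_0$ as an endpoint. If $\gamma(r)\neq\gamma(t)$, take $\Lambda$ from Lemma \ref{erase}; otherwise take $\Lambda=\{r,t\}$. In both cases
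\[
f(\gamma(t))-f(\gamma(r))=\int_\Lambda g(\gamma)\cdot\theta,\qquad\int_{[r,t]\setminus\Lambda}\delta h(\gamma)\cdot\theta=0 .
\]
The first equality uses (2) when $\gamma(r)\neq\gamma(t)$. Hence
\[
|e(t)-e(r)|=\Big|\int_{[r,t]\setminus\Lambda}(g-\delta h)(\gamma)\cdot\theta\Big|\leq(t-r)\sup_{[r,t]}|(g-\delta h)\circ\gamma| .
\]
The supremum tends to $0$ as the interval shrinks to $t_0$.
\end{proof}

\section{Structure Theorem}\label{struct}

\begin{cor}\label{arc}
If $\delta$ is closable, every open set that meets $K\setminus Z$ contains an integral arc. A scalar derivation is closable if and only if the union of its integral arcs is dense in $K\setminus Z$.
\end{cor}

\begin{proof}
Suppose that an open set $W$ meets $K\setminus Z$ and contains no integral arc. Then it meets none, since subarcs of integral arcs are integral. Choose $x\in W$ and $h\in\cD$ with $\delta h(x)\neq0$. Choose $u\in C(K)$ vanishing outside $W$, with $u(x)=1$. Theorem \ref{closure} shows that $(0,u\,\delta h)\in\cG$, so $\delta$ is not closable.

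For the converse, let $k=1$ and $(0,g)\in\cG$. Then $g|_Z=0$, and $g\lambda=0$ on every integral arc $(A,\lambda)$. Since $\lambda$ has full support and $g$ is continuous, $g$ vanishes on $A$. If the integral arcs are dense in $K\setminus Z$, it follows that $g=0$.
\end{proof}

Let $Z\subset K$ be closed, and let $\cF$ be a family of weighted arcs with real measures of full support. We call $(Z,\cF)$ a \emph{system of arcs} if $Z$ and the arcs together form a dense subset of $K$. We write $\cG(Z,\cF)$ for the set of pairs $(f,g)\in C(K)\times C(K)$ such that $g|_Z=0$ and $(f,g)$ is exact on every member of $\cF$. The system is \emph{separating} if the first components $f$ of these pairs separate the points of $K$.

\begin{thm}\label{structure}
The graphs of the closed scalar derivations of $C(K)$ are exactly the sets $\cG(Z,\cF)$, where $(Z,\cF)$ is a separating system of arcs. If $K$ is metrizable, $\cF$ can be taken countable.
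\end{thm}

\begin{proof}
Let $\delta$ be closed, let $Z$ be its zero set and let $\cF$ be the family of its integral arcs. By Corollary \ref{arc} this is a system of arcs. By Theorem \ref{closure} the graph of $\delta$ is $\cG(Z,\cF)$. Each arc imposes a closed condition on $(f,g)$. If $K$ is metrizable, $C(K)\times C(K)$ is separable, and by Lindel\"of's theorem countably many of these conditions define the same set. The corresponding arcs are still dense in $K\setminus Z$, since otherwise the set would contain a pair $(0,g)$ with $g\neq0$.

Conversely, let $(Z,\cF)$ be a separating system. The set $\cG(Z,\cF)$ is a closed subspace containing $(1,0)$. It is a graph, by the argument that ends the proof of Corollary \ref{arc}. If it contains $(f,g)$ and $(f',g')$, then it contains $(ff',fg'+f'g)$, by the product rule for continuous functions of bounded variation on each arc. So it is the graph of a closed derivation on a unital subalgebra. This subalgebra is dense by the Stone--Weierstrass theorem.
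\end{proof}

This proves Theorem \ref{thmA}. In particular, the kernel of a closed derivation consists exactly of the continuous functions that are constant on each integral arc.

\section{The spaces that carry a closed derivation}\label{which}

\begin{thm}\label{spaces}
Let $K$ be compact and metrizable, and let $U\subset K$ be open. The following are equivalent.
\begin{enumerate}
\item There is a closed scalar derivation of $C(K)$ with zero set $Z=K\setminus U$.
\item Every nonempty open subset of $U$ contains an arc.
\end{enumerate}
When they hold, the derivation can be chosen so that its range consists of all continuous functions vanishing outside $U$.
\end{thm}

\begin{proof}
Corollary \ref{arc} shows that (1) implies (2). Assume (2), with $U$ nonempty, and fix a metric on $K$. Let $W_1,W_2,\dots$ be a base of nonempty open subsets of $U$. At step $j$, if $W_j$ misses all the arcs chosen so far, choose an arc $A_j\subset W_j$ of diameter at most $2^{-j}$. Otherwise choose nothing. We obtain disjoint arcs $A_j$, $j\in J$, whose union is dense in $U$. Orient each $A_j$, call its initial point $x_j$, and give it a positive non-atomic measure $\lambda_j$ of full support and mass $2^{-j}$. With $Z=K\setminus U$, this is a system of arcs $(Z,\cF)$.

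For $I\subset J$, let $K_I$ be the space obtained from $K$ by collapsing each $A_i$, $i\in I$, to a point. The diameters tend to zero, so the corresponding equivalence relation is closed. Hence $K_I$ is compact Hausdorff.

Let $g\in C(K)$ vanish on $Z$. The arc $A_j$ embeds in $K_{J\setminus\{j\}}$. By Tietze's theorem there is therefore $f_j\in C(K)$, constant on each of the other arcs, such that
\[
f_j(x)=\int_{[x_j,x]}g\,d\lambda_j\quad(x\in A_j),\qquad\|f_j\|\leq2^{-j}\|g\| .
\]
Then $f=\sum_jf_j$ is continuous and $(f,g)\in\cG(Z,\cF)$.

If we take $g>0$ on $U$, this function $f$ is injective on each $A_j$. Two distinct points that do not lie on the same $A_j$ are separated by some $f\in C(K_J)$, and then $(f,0)\in\cG(Z,\cF)$. So the system is separating, and Theorem \ref{structure} gives a closed derivation. Its range is as stated, so its zero set is exactly $Z$.
\end{proof}

This completes the proof of Theorem \ref{thmB}. Hereditarily indecomposable continua contain no arcs, and by Bing \cite{Bi} they exist in every dimension. Thus:

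\begin{cor}
The pseudo-arc carries no nonzero closed $*$-derivation. There are metrizable continua of every positive dimension with the same property.
\end{cor}

The need for an arc does not come from requiring $\delta h$ to be a continuous function. Let $\cM$ be a Banach $C(K)$-module with $1m=m$ and $\|um\|\leq\|u\|\,\|m\|$. A derivation into $\cM$ is a linear map $\delta:\cD\to\cM$, on a dense unital subalgebra, with $\delta(hh')=h\,\delta h'+h'\,\delta h$.

\begin{thm}\label{module}
A compact metrizable space $K$ contains an arc if and only if $C(K)$ has a nonzero closable derivation into some Banach $C(K)$-module.
\end{thm}

\begin{proof}
If $A\subset K$ is an arc, identify it with $[0,1]$. Take $\cM=C(A)$, and differentiate along $A$ the functions whose restriction to $A$ is $C^1$.

Conversely, let $\delta$ be closable and $\delta h_1\neq0$. The pair $(0,\delta h_1)$ is not in the closure of the graph. So there are $\omega\in\cM^*$ and a measure $\nu$ such that $\int h\,d\nu=\omega(\delta h)$ for all $h\in\cD$, and $\omega(\delta h_1)\neq0$. Extend $h_1$ to a sequence $(h_j)$ in $\cD$ that separates points, scaled so that $\sum\|\delta h_j\|<\infty$. Define measures $T_j$ by $\int u\,dT_j=\omega(u\,\delta h_j)$.

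Normalize $(\omega,\nu)$ so that $\rho=|\nu|+\sum_j|T_j|$ is a probability measure. Write $\nu=b\rho$ and $T_j=c_j\rho$, with $|b|\leq1$ and $|c_j|\leq1$. By the chain rule, \eqref{weak} holds for $H_n=(h_1,\dots,h_n)$ and every $n$.

Put $\alpha=|\omega(\delta h_1)|/8$. We have $I_{c_1}(t)=y^1_t-y^1_0$, so $\|I_{c_1}\|\leq1$. Lemma \ref{smoothing}(3) gives $\E\|I_{c_1}\|\geq2\alpha$. Hence $\|I_{c_1}\|\geq\alpha$ with probability at least $\alpha$, for all $n$ and $\sigma$. By Lemma \ref{smoothing}(2), for $\sigma$ small one of these trajectories also has $d_\sigma\leq1/n$. Choosing nearest points, we get a map $\gamma_n:[0,1]\to K$ such that
\begin{gather*}
|h_j(\gamma_n(t))-h_j(\gamma_n(t'))|\leq|t-t'|+2/n\quad(j\leq n),\\
\sup_t|h_1(\gamma_n(t))-h_1(\gamma_n(0))|\geq\alpha-2/n .
\end{gather*}
Let $\gamma$ be the pointwise limit of a subnet. Each $h_j\circ\gamma$ is Lipschitz, so $\gamma$ is continuous. The convergence of $h_1\circ\gamma_n$ is uniform, so $\gamma$ is not constant. By Lemma \ref{erase}(1), $K$ contains an arc.
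\end{proof}

\section{Generators of flows}\label{flows}

In this section $\delta$ is scalar. A \emph{trajectory} is a continuous map $\gamma$ from an interval to $K$ such that $(h\circ\gamma)'=\delta h\circ\gamma$ for all $h\in\cD$. We first give the form of Peano's theorem that we need. It is a variant of the Nagumo--Bony--Brezis tangency argument; compare \cite{Ba2}.

\begin{lem}\label{peano}
If $\delta$ is well-behaved, then for each $x\in K$ there is a trajectory $\gamma:\R\to K$ with $\gamma(0)=x$.
\end{lem}

\begin{proof}
Let $H\in\cD^n$ and $0<\epsilon\leq1$. We claim that for every $x\in K$ there are $x'\in K$ and $t\in(0,\epsilon]$ with
\begin{equation}\label{tangent}
|H(x')-H(x)-t\,\delta H(x)|<\epsilon t .
\end{equation}
Suppose this fails at $x$. Put $v=\delta H(x)$ and $W=\{|\delta H-v|<\epsilon/8\}$. By density there is $\beta\in\cD$, the square of an element of $\cD$, with $\beta(x)=0$ and $\beta\geq1$ outside $W$. For $0<r\leq\epsilon$ put $\kappa=\epsilon^2r/2$, and minimize
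\[
q(z,t)=|H(z)-H(x)-tv|^2+r^2\beta(z)-\kappa t
\]
over $K\times[0,r]$.

The minimum is negative, as one sees by taking $z=x$ and $t$ small. It is not attained at $t=0$. It is not attained at $t=r$ either, because the failure of \eqref{tangent} gives $q(z,r)\geq\epsilon^2r^2/2$. Let $(z,t)$ be a minimizer and put $w=H(z)-H(x)-tv$. Then $|w|^2+r^2\beta(z)<\epsilon^2r^2/2$. So $|w|\leq\epsilon r$ and $z\in W$.

The derivative of $q$ in $t$ vanishes at the minimizer. So does $\delta$ applied to $q(\cdot,t)\in\cD$, because $\delta$ is well-behaved. This gives
\[
2w\cdot v=-\kappa,\qquad2w\cdot\delta H(z)=-r^2\delta\beta(z).
\]
Subtracting,
\[
\epsilon^2r/2=2w\cdot(\delta H(z)-v)+r^2\delta\beta(z)\leq\epsilon^2r/4+r^2\|\delta\beta\| .
\]
This is false for small $r$, and the claim follows.

For fixed $(x',t)$, condition \eqref{tangent} is open in $x$. So finitely many pairs $(x',t)$ serve for all of $K$, and their times are bounded below. Starting at a given point, wait for the time $t$, jump to $x'$, and repeat. With $\theta=1$ this defines a trial path along which $\|e_{h_j}\|\leq\epsilon(1+\|\delta h_j\|)$ for each component $h_j$ of $H$. Let $H$ exhaust $\cD$ and let $\epsilon\to0$. Lemma \ref{limit} gives a trajectory on $[0,1]$ starting at the given point. Concatenating, and applying the same argument to $-\delta$, we get one on $\R$.
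\end{proof}

\begin{thm}\label{generator}
The set $\cG$ is the graph of the generator of a continuous flow on $K$ if and only if
\begin{enumerate}
\item $\delta$ is well-behaved, and
\item every integral arc is disjoint from $Z$, and its measure is either positive or negative.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $\cG$ is the graph of the generator $\delta_0$ of a flow $\phi_r$. Condition (1) is clear. For $h$ in the domain of $\delta_0$, each $h\circ\phi_r$ is in the domain too, and $\delta_0(h\circ\phi_r)=(\delta_0h)\circ\phi_r$. In particular $h(\phi_rx)$ has zero derivative in $r$ when $x\in Z$. So the points of $Z$ are fixed.

Let $(A,\lambda)$ be an integral arc, parametrized by a homeomorphism $\gamma:[0,1]\to A$. Put $\tau(t)=\lambda([\gamma(0),\gamma(t)])$ and $\psi(r,t)=\delta_0h(\phi_r\gamma(t))$. All pairs in $\cG$ are exact on $A$. So the increment of $t\mapsto h(\phi_{-\tau(t)}\gamma(t))$ over $[t,t']$ equals
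\[
\int_t^{t'}\psi(-\tau(t),l)\,d\tau(l)+\int_{-\tau(t)}^{-\tau(t')}\psi(r,t')\,dr .
\]
As $\psi$ is uniformly continuous on compact sets, this is $o\big(|\lambda|([\gamma(t),\gamma(t')])\big)$, uniformly as $t'-t\to0$. Summing over fine partitions shows that the function is constant. Hence $\gamma(t)=\phi_{\tau(t)}\gamma(0)$. It follows that $\tau$ is injective, hence monotone, and that $A$ contains no fixed point. This is (2).

Conversely, assume (1) and (2). Trajectories exist by Lemma \ref{peano}. We show that two trajectories $\gamma_1,\gamma_2$ starting at the same point $x$ agree for small positive times.

If $x\in Z$, both are constant. Otherwise Lemma \ref{erase} would give an integral arc with endpoint $x$.

If $x\notin Z$, choose $h\in\cD$ with $\delta h(x)>0$. For small times we can parametrize each $\gamma_i$ by the value $c$ of $h$. This gives curves $\zeta_i(c)$ along which
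\[
\frac{d}{dc}\,u(\zeta_i(c))=\frac{\delta u}{\delta h}(\zeta_i(c))\qquad\forall\,u\in\cD .
\]
Suppose $\zeta_1(c_1)\neq\zeta_2(c_1)$, and let $c_0<c_1$ be the last value below $c_1$ at which the two curves agree. Follow $\zeta_1$ down from $c_1$ to $c_0$, and then $\zeta_2$ up from $c_0$ to $c_1$. This is an integral arc whose measure is $-dc/\delta h$ on the first half and $dc/\delta h$ on the second. That contradicts (2). So $\zeta_1=\zeta_2$. The elapsed times $\int dc/\delta h$ then agree as well.

The same holds for negative times, and by connectedness trajectories are unique. They define a flow $\phi_t$. It is jointly continuous, by Lemma \ref{limit} and uniqueness. Its generator $\delta_0$ is closed and extends $\delta$, so $\cG$ is contained in the graph of $\delta_0$.

Finally, let $g=\delta_0f$. The points of $Z$ are fixed, so $g|_Z=0$. Let $(A,\lambda)$ be an integral arc. After reversing it if necessary, $\lambda$ is positive, non-atomic and of full support. Parametrized by $\lambda$-measure, $A$ is then a trajectory, hence a segment of an orbit. So $(f,g)$ is exact on it. By Theorem \ref{closure}, $(f,g)\in\cG$.
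\end{proof}

\section{Final remarks}\label{final}

\subsection{Vector fields on compact sets}
Let $K\subset\R^k$, let $\cD$ be the algebra of restrictions of polynomials, and suppose the gradient is well defined on $\cD$. Its integral arcs are the rectifiable arcs of $K$, with $\lambda=dx$. In this case Theorem \ref{closure} is the kind of approximation statement proved in \cite{HS,FLW}. The theorem applies equally to any finite family of merely continuous vector fields on a compact manifold.

\subsection{The two conditions for a generator}
Neither condition of Theorem \ref{generator} can be dropped. The derivation $d/dx$ on $[0,1]$ satisfies (2) but not (1). The derivation $|\sin x|^{1/2}\,d/dx$ on the circle satisfies (1), but it has integral arcs that cross $Z$.

\subsection{Complex derivations}
A complex-linear derivation whose domain is closed under conjugation is a derivation with $k=2$ in the sense of \S\ref{prelim}. So Corollary \ref{arc} gives an arc in that case too. We do not know whether an arc must exist when the domain is a dense subalgebra that is not closed under conjugation.

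\subsection{Metrizability}
Theorems \ref{closure}, \ref{structure} and \ref{generator}, and the existence of an arc, hold for all compact Hausdorff spaces. The construction in Theorem \ref{spaces} uses arcs with diameters tending to zero. We have no corresponding sufficient condition for non-metrizable spaces.

\begin{thebibliography}{AGS}

\bibitem[ABM]{ABM} G.~Alberti, D.~Bate, A.~Marchese, \emph{On the closability of differential operators}, J. Funct. Anal. 289 (2025), 111029.

\bibitem[AB]{AB} L.~Ambrosio, P.~Bernard, \emph{Uniqueness of signed measures solving the continuity equation for Osgood vector fields}, arXiv:0807.1592.

\bibitem[AGS]{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser, 2005.

\bibitem[Ba1]{Ba1} C.~J.~K.~Batty, \emph{Unbounded derivations of commutative $C^*$-algebras}, Comm. Math. Phys. 61 (1978), 261--266.

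\bibitem[Ba2]{Ba2} C.~J.~K.~Batty, \emph{Derivations on compact spaces}, Proc. London Math. Soc. (3) 42 (1981), 299--330.

\bibitem[Bi]{Bi} R.~H.~Bing, \emph{Higher-dimensional hereditarily indecomposable continua}, Trans. Amer. Math. Soc. 71 (1951), 267--273.

\bibitem[dL]{dL} R.~deLaubenfels, \emph{Well-behaved derivations on $C[0,1]$}, Pacific J. Math. 115 (1984), 73--80.

\bibitem[FLW]{FLW} L.~Frerick, L.~Loosveldt, J.~Wengenroth, \emph{Continuously differentiable functions on compact sets}, arXiv:2003.09681.

\bibitem[Go1]{Go1} F.~M.~Goodman, \emph{Closed derivations in commutative $C^*$-algebras}, J. Funct. Anal. 39 (1980), 308--346.

\bibitem[Go2]{Go2} F.~M.~Goodman, \emph{Non-quasi-well behaved closed $*$-derivations}, Trans. Amer. Math. Soc. 264 (1981), 571--578.

\bibitem[HS]{HS} V.~P.~Havin, S.~K.~Smirnov, \emph{Approximation and extension problems for some classes of vector fields}, St. Petersburg Math. J. 10 (1999).

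\bibitem[Je]{Je} M.-D.~Jean, \emph{Closed derivations on the unit square}, Bull. Austral. Math. Soc. 34 (1986), 93--105.

\bibitem[Ku1]{Ku1} H.~Kurose, \emph{An example of a non-quasi-well-behaved derivation in $C(I)$}, J. Funct. Anal. 43 (1981), 193--201.

\bibitem[Ku2]{Ku2} H.~Kurose, \emph{Closed derivations in $C(I)$}, T\^ohoku Math. J. 35 (1983), 341--347.

\bibitem[Ni]{Ni} K.~Nishio, \emph{A local kernel property of closed derivations on $C(I\times I)$}, Proc. Amer. Math. Soc. 95 (1985), 573--576.

\bibitem[PS]{PS} E.~Paolini, E.~Stepanov, \emph{Structure of metric cycles and normal one-dimensional currents}, J. Funct. Anal. 264 (2013), 1269--1295.

\bibitem[RW]{RW} A.~Rodr\'iguez-Arenas, J.~Wengenroth, \emph{Smirnov-decompositions of vector fields}, arXiv:2405.13406.

\bibitem[Sa1]{Sa1} S.~Sakai, \emph{The theory of unbounded derivations in $C^*$-algebras}, lecture notes, University of Copenhagen and University of Newcastle upon Tyne, 1977.

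\bibitem[Sa2]{Sa2} S.~Sakai, \emph{Operator algebras in dynamical systems}, Cambridge University Press, 1991.

\bibitem[Sm]{Sm} S.~K.~Smirnov, \emph{Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows}, St. Petersburg Math. J. 5 (1994), 841--867.

\end{thebibliography}

\end{document}
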